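\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nt}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ov}{\overline}
\newcommand{\uF}{\underline F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\udim}{\underline{dim}}

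\begin{document}
\title{Degenerations of Grassmannians via Dynkin lattice configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an integral quadratic form to each convex lattice configuration in a Bruhat--Tits building. The linked Grassmannians of the configuration and of all its multiples are irreducible if and only if this form is positive definite and the configuration is rigid. Rigidity is automatic in an apartment, and there the roots of the form describe the points, strata and closure relations of the special fiber. When the root system has only components of type $A$, the linked Grassmannians are flat, normal and Cohen--Macaulay with reduced fibers. The locally weakly independent configurations of He and Zhang form a proper subclass of this last case.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A convex configuration $\Gamma$ of lattice classes in $K^d$ determines a projective scheme $LG_r(\Gamma)$ over the valuation ring of $K$, the \textit{linked Grassmannian}. Its generic fiber is a Grassmannian. Its special fiber $LG_r(\Gamma)_0$ parametrizes the sub-representations of dimension $(r,\dots,r)$ of a quiver representation $M_\Gamma$. The basic question is whether the special fiber lies in the closure of the generic one, that is, whether $LG_r(\Gamma)$ is irreducible. This is the property of linked Grassmannians needed in the smoothing theorem for limit linear series \cite[Theorem 4.17]{HZ1}.

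\medskip
Faltings proved flatness for $r=1$ and every $\Gamma$ \cite{Fal}; see \cite{DEV} for recent work in rank one. In higher rank, flatness is known for simplices, where $LG_r(\Gamma)$ is a local model of a Shimura variety \cite{Gor,He}, for Osserman's chains \cite{HO}, and for certain trees \cite{HZ1}. He and Zhang \cite[Theorem 1.1]{HZ2} treat the \textit{locally weakly independent} configurations, which lie in an apartment and consist of simplices joined at single vertices in the pattern of a tree. For these they decompose the sub-representations of $M_\Gamma$, describe the closures of strata by ranks, and prove that $LG_r(\Gamma)$ is integral, flat and Cohen--Macaulay with reduced fibers. They also announce further irreducible examples.

\medskip
In this paper we find the condition that governs these phenomena. Let $\tG$ be the set of all lattices with class in $\Gamma$, ordered by inclusion, and let $\mu$ be its M\"obius function. For $x,y\in\ZZ^\Gamma$ put
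\begin{equation}\label{eq:form}
\langle x,y\rangle=\sum_{L_u\subset L_v\subset\pi^{-1}L_u}\mu(u,v)\,x_uy_v,
\qquad q_\Gamma(x)=\langle x,x\rangle,
\end{equation}
where the pairs $(u,v)$ are taken up to simultaneous homothety. By the defining property of $\mu$, the form descends to $\ZZ^\Gamma/\ZZ\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

We call $\Gamma$ \textit{Dynkin} if $q_\Gamma$ is positive definite on this quotient. In that case the solutions of $q_\Gamma=1$ form a simply laced root system $\Sigma_\Gamma$ of rank $|\Gamma|-1$ (Proposition~\ref{prop:dichotomy}). We call $\Gamma$ \textit{rigid} if $\dim\End(M_\Gamma)=d^2$. Every configuration in an apartment is rigid. Our results hold in all characteristics, including mixed characteristic.

\begin{thm}\label{thm:intro1}
Let $\Gamma$ be a Dynkin configuration contained in an apartment.
\begin{enumerate}
\item \textup{(Theorem~\ref{thm:decomposition})} Every point of $LG_r(\Gamma)_0$ is a direct sum of projective representations and of indecomposable representations $N_\alpha$, indexed by the roots $\alpha\in\Sigma_\Gamma$.
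\item \textup{(Theorem~\ref{thm:stratification})} The stratification of $LG_r(\Gamma)_0$ by isomorphism classes is given by a vector of ranks, one for each root. The closure order is the componentwise order on these vectors.
\item \textup{(Theorems~\ref{thm:stratification} and~\ref{thm:irreducible})} $LG_r(\Gamma)$ is irreducible. Its special fiber is generically smooth, and its components correspond to the isomorphism classes of projective sub-representations of dimension $r\mathbf 1$.
\item \textup{(Theorem~\ref{thm:flat})} If all components of $\Sigma_\Gamma$ have type $A$, then $LG_r(\Gamma)$ is flat, integral, normal and Cohen--Macaulay, with reduced fibers.
\end{enumerate}
\end{thm}

A locally weakly independent configuration is Dynkin, with one component of type $A$ for each maximal simplex. The class in (4) is much larger: it allows simplices to be glued along edges, and it realizes every triangulation of a polygon. All the types $D$ and $E$ occur as well (Section~\ref{sec:examples}).

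The Dynkin hypothesis is optimal in the following sense. Let $\Gamma^m$ be the configuration of the lattices $L_u^{\oplus m}$ in $K^{md}$. It has the same poset and quiver as $\Gamma$, and each hypothesis considered above passes from $\Gamma$ to $\Gamma^m$.

\begin{thm}\label{thm:intro2}
For an arbitrary convex configuration $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $LG_r(\Gamma^m)$ is irreducible for all $m\ge1$ and $0<r<md$;
\item $\Gamma$ is Dynkin and rigid.
\end{enumerate}
If $\Gamma$ lies in an apartment, they are also equivalent to:
\begin{enumerate}
\item[(3)] every $LG_r(\Gamma^m)_0$ contains only finitely many isomorphism classes of representations.
\end{enumerate}
\end{thm}

Part (4) of Theorem~\ref{thm:intro1} also holds for rigid configurations outside an apartment. We do not prove flatness, reducedness or the Cohen--Macaulay property in types $D$ and $E$. Proposition~\ref{prop:local} reduces these questions to explicit matrix equations that depend only on the Dynkin diagram.

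\medskip
The proofs use matrix factorizations of the uniformizer over an order attached to $\Gamma$. We show that their homotopy category either is the root category of a Dynkin quiver, or contains the root category of an extended Dynkin quiver. For a simplex this equivalence is known, see Dyckerhoff and Kapranov \cite[\S2]{DK}. The periodic complexes that appear are those of \cite{PX,Bri}, whose varieties are studied in \cite{FLX}. Our treatment of the closure order adapts arguments of Riedtmann, Bongartz and Zwara \cite{Rie,Bon,Zwa}.

\subsection*{Roadmap}
Section~\ref{sec:background} collects the module theory we need. Section~\ref{sec:dynkin} establishes the dichotomy just described and proves Theorem~\ref{thm:intro1}. Section~\ref{sec:converse} completes the proof of Theorem~\ref{thm:intro2}, and Section~\ref{sec:examples} gives examples.

\subsection*{Notation and Conventions}
\begin{nt}
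We fix a discrete valuation ring $R$ with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $\kappa$. A bar denotes reduction modulo $\pi$. Modules are finitely generated. Dynkin quivers may be disconnected.
\end{nt}

\begin{nt}\label{nt:poset}
A configuration $\Gamma$ is a finite set of $n\ge1$ homothety classes of lattices in $K^d$. It is always \textit{convex}, meaning that $\tG$ is closed under intersection. We write $L_u$ for the lattice $u\in\tG$, $[u]$ for its class, and $u^{\pm}$ for the lattice $\pi^{\mp1}L_u$. Two classes are \textit{adjacent} if they have representatives with $u<v<u^+$. We use two elementary facts.
\begin{enumerate}
\item[(P1)] If $v$ covers $u$, then $v\le u^+$. Indeed, $L_v\cap\pi^{-1}L_u$ strictly contains $L_u$.
\item[(P2)] Distinct elements $u,v$ of an open interval $(c,c^+)$ have adjacent classes if and only if they are comparable. Indeed, a rescaling of $v$ lying in $(u,u^+)$ must be $v$ or $v^+$.
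\end{enumerate}
\end{nt}

\section{Backgrounds}\label{sec:background}

\subsection{The order of a configuration}
Choose representatives $L_1,\dots,L_n$ of $\Gamma$. Let $A$ be the $R$-algebra of matrices $(x_{ji})\in M_n(K)$ with $x_{ji}L_i\subset L_j$. For $u\in\tG$ put
\[
P_u=\bigoplus_j\{x\in K: xL_u\subset L_j\}\subset K^n .
\]
These are the indecomposable projective $A$-modules, and
\begin{equation}\label{eq:hom}
\Hom_A(P_v,P_u)=\{x\in K:xL_u\subset L_v\}.
\end{equation}
In particular $P_v\subset P_u$ for $u\le v$, and $P_{u^+}=\pi P_u$. For a module $N$ we write $N_u=\Hom_A(P_u,N)$. An \textit{$A$-lattice} is an $A$-module $\Lambda$ that is free over $R$. All its components $\Lambda_u$ have the same rank.

Let $\Gr_k(\Lambda)$ be the $R$-scheme of $A$-submodules of $\Lambda$ that are sub-bundles of rank $k$ in each $\Lambda_u$. For the $A$-lattice $L=\bigoplus_jL_j$ we have, by definition,
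\[
LG_r(\Gamma)=\Gr_r(L),\qquad M_\Gamma=\ov L .
\]
Replacing $\Gamma$ by $\Gamma^m$ preserves $A$ and replaces $L$ by $L^m$.

\begin{lem}\label{lem:ambient}
\begin{enumerate}
\item If $\Gamma$ lies in an apartment, then $L$ is projective.
\item Every $\ov P_u$ embeds in $\ov L$.
\item We have $\dim\End(\ov L)\ge d^2$, with equality if and only if $\Ext^1_A(L,L)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Compare \cite[Proposition 2.15]{HZ1}. Let $e_1,\dots,e_d$ be a basis defining the apartment. By convexity there is a smallest $w_k\in\tG$ containing $e_k$, and then $L\cong\bigoplus_kP_{w_k}$.

(2) The module $\ov P_u$ has dimension $\mathbf 1$. Scale each $L_j$ so that it contains $L_u$ but not $\pi^{-1}L_u$. The induced maps $\ov L_u\to\ov L_j$ are nonzero, and a vector outside all their kernels defines an embedding.

(3) Since $A\otimes K=M_n(K)$, the $R$-module $\End_A(L)$ is free of rank $d^2$ and $\Ext^1_A(L,L)$ has finite length. The cokernel of the injection $\ov{\End_A(L)}\to\End(\ov L)$ is the $\pi$-torsion of $\Ext^1_A(L,L)$.
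\end{proof}

\subsection{Deformations of modules}
For an $R$-algebra $B$ that is free of finite rank, let $\cM(B)$ be the stack over $R$ of $B$-modules that are vector bundles on the base. It is a disjoint union of quotients of module schemes by general linear groups. A $\ov B$-module $M$ \textit{degenerates} to $N$ if $N$ lies in the closure of $M$ in this stack.

Consider pairs $(\mathcal X,x)$, with $\mathcal X$ an algebraic stack locally of finite type over $R$ and $x\in\mathcal X(\kappa)$. Let $\sim$ be the equivalence relation generated by the $R$-morphisms that are smooth at the marked point. It preserves reducedness and the Cohen--Macaulay property of the special fiber at $x$. As smooth morphisms are open, it also preserves the following property:
\begin{enumerate}
\item[(S)] $x$ lies in the closure of the set of points of the special fiber at which $\mathcal X$ is smooth over $R$.
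\end{enumerate}

\begin{lem}\label{lem:smooth}
Let $\Lambda$ be an $A$-lattice, $E\in\Gr_k(\Lambda)(\kappa)$, and $N$ an $\ov A$-module.
\begin{enumerate}
\item If $\Ext^1_{\ov A}(E,\ov\Lambda)=0$, the morphism $\Gr_k(\Lambda)\to\cM(A)$ given by the submodule is smooth at $E$.
\item If $\Ext^1_{\ov A}(\ov\Lambda,\ov\Lambda/E)=0$, the morphism given by the quotient is smooth at $E$.
\item If $N$ is projective, then $\cM(A)$ is smooth over $R$ at $N$.
\item Let $F=\Hom_A(\mathbb X,-)$, where $\mathbb X$ is an $(A,B)$-bimodule that is projective over $A$. If $\Ext^i_{\ov A}(N,N)\to\Ext^i_{\ov B}(FN,FN)$ is bijective for $i=1,2$, then $F\colon\cM(A)\to\cM(B)$ is smooth at $N$. The same criterion applies to the morphism $\cM(B)\to\cM(B)$ that adds a fixed $B$-lattice.
\end{enumerate}
\end{lem}
\begin{proof}
We apply the infinitesimal criterion to a surjection $T'\to T$ of Artin local $R$-algebras with residue field $\kappa$ and kernel $I\cong\kappa$.

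For modules $M,M'$ flat over $T'$, the obstruction to lifting a homomorphism $M_T\to M'_T$ lies in $\Ext^1_{\ov A}(M_\kappa,M'_\kappa)$. Lifts of sub-bundle inclusions and of surjections keep these properties. This gives (1) and (2).

For a $T$-flat module $M$ with reduction $N$, the obstruction to a flat lift lies in $\Ext^2_{\ov A}(N,N)$. When it vanishes, the lifts form a torsor under $\Ext^1_{\ov A}(N,N)$; see \cite{Low}. This gives (3). The obstruction is the extension class of the complex $\tau_{\ge-1}(T\otimes^{\mathbf L}_{T'}M)$, whose cohomology modules are $M$ and $I\otimes M$. The torsor structure is Baer sum. Both commute with the operations in (4). Hence $M$ lifts if its image does, and every lift of the image is induced by a lift of $M$.
\end{proof}

\subsection{Matrix factorizations}
A \textit{factorization} is a pair of maps $X=(X^1\rightleftarrows X^0)$ between projective $A$-modules with both composites equal to $\pi$. Factorizations up to homotopy form a $\kappa$-linear triangulated category $\cC=\cC(\Gamma)$, whose shift exchanges the two terms. Put $\Cok X=\operatorname{coker}(X^1\to X^0)$, and let $\cG$ be the category of $\ov A$-modules of this form.

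We recall the standard facts, whose proofs in \cite[\S\S5--6]{Eis} use only that $\pi$ is a central nonzerodivisor. The category $\cG$ consists of the $\ov A$-modules of projective dimension at most one over $A$, so it is closed under extensions and summands. The periodic complex $\ov X$ is exact. Thus it resolves $\Cok X$, and $\Cok X$ embeds in $\ov X^1$. The category $\cG$ is Frobenius, and $\Cok$ identifies $\cC$ with its stable category modulo projective $\ov A$-modules. We have
\begin{equation}\label{eq:ext}
\begin{aligned}
\Hom_\cC(X,Y[i])&=H^i\Hom_A(X,\Cok Y),\\
\Ext^i_{\ov A}(\Cok X,N)&=H^i\Hom_A(X,N)\qquad(i\ge1).
\end{aligned}
\end{equation}
If $\Lambda$ is an $A$-lattice, then $\Hom_A(X,\Lambda)$ is a factorization of $\pi$ over $R$, and its reduction is exact. Therefore
\begin{equation}\label{eq:vanish}
\Ext^1_{\ov A}(E,\ov\Lambda)=0\qquad\text{for all }E\in\cG .
\end{equation}
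If a matrix entry of a factorization is invertible, Gaussian elimination splits off a contractible summand. For a convex subset $\Gamma'\subset\Gamma$, formula \eqref{eq:hom} makes $\cC(\Gamma')$ a full subcategory of $\cC(\Gamma)$. We write $\Hom^*$ for the sum of the morphism spaces of degrees $0$ and $1$.

For $u<v\le u^+$ let $X_{uv}$ be the factorization given by the inclusion $P_v\subset P_u$ and by $\pi\colon P_u\to P_v$. Then $\Hom_A(X_{uv},N)=(N_u\rightleftarrows N_v)$, and $X_{uu^+}$ is contractible. Let $v,w\in(u,u^+)$. By \eqref{eq:hom}, the module $N=P_u/P_v$ has $N_u=\kappa$. Moreover $N_w=0$ if $v\le w$, and $N_u\to N_w$ is bijective otherwise. Hence
\begin{equation}\label{eq:edges}
\Hom^*_\cC(X_{uw},X_{uv})=
\begin{cases}\kappa\text{ in degree }0&\text{if }v\le w,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Root categories}\label{subsec:root}
Let $Q$ be an acyclic quiver, with indecomposable projective representations $\Pi_i$ over $\kappa$. Let $B_Q$ be the $R$-algebra whose modules are pairs of morphisms $W^0\rightleftarrows W^1$ of representations of $Q$ over $R$, with both composites equal to $\pi$. Thus $\ov B_Q$-modules are $2$-periodic complexes of representations. Let $\cR_Q$ be the homotopy category of such complexes with projective terms.

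We use the following facts from \cite{PX} and \cite[\S\S3--4]{Bri}. The category $\cR_Q$ is the orbit category $D^b(\kappa Q)/[2]$. Each object is isomorphic to $H^0\oplus H^1[1]$, where $H^0,H^1$ are its cohomology representations. Acyclic complexes of projectives are projective $\ov B_Q$-modules. Two complexes that are isomorphic in $\cR_Q$ become isomorphic as modules after adding such acyclic complexes. Finally, $\Ext^i_{\ov B_Q}(W,W')=\Hom_{\cR_Q}(W,W'[i])$ for $i\ge1$.

Suppose that $Q$ is Dynkin. By Gabriel's theorem, the indecomposable objects of $\cR_Q$ correspond through their classes to the roots, and they have no self-extensions. Each is the image of some $\Pi_i$ under a power of the Auslander--Reiten translation, which is an autoequivalence. Up to equivalence, $\cR_Q$ does not depend on the orientation of $Q$. See \cite[Chapter I]{Hap}.

\begin{defn}
A \textit{$Q$-family} in $\cC$ consists of objects $X_i$ for the vertices of $Q$ and morphisms $X_j\to X_i$ for its arrows $i\to j$, such that the paths from $i$ to $j$ give a basis of $\Hom^*_\cC(X_j,X_i)$ for all $i,j$. It is \textit{complete} if $\Hom^*_\cC(X_i,Y)=0$ for all $i$ implies $Y=0$.
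\end{defn}

\begin{lem}\label{lem:family}
A $Q$-family gives a functor $F=\Hom_A(\mathbb X,-)$ from $A$-modules to $B_Q$-modules, with $\mathbb X$ projective over $A$, such that $\uF(Y)=F(\Cok Y)$ defines an exact functor $\uF\colon\cC\to\cR_Q$. It sends $X_i$ to $\Pi_i$, and restricts to an equivalence from the triangulated subcategory $\langle X_i\rangle$ generated by the family onto $\cR_Q$. If the family is complete, then $\langle X_i\rangle=\cC$.
\end{lem}
\begin{proof}
Represent the morphisms by maps of factorizations. Go through the vertices $j$ in an order compatible with the arrows, and add to $X_j$ a contractible factorization mapping termwise onto $\bigoplus_{i\to j}X_i$. Put $F(N)_i=\Hom_A(X_i,N)$. For an $\ov A$-module $N$ the maps $\bigoplus_{i\to j}F(N)_i\to F(N)_j$ are injective, so $F(N)$ has projective terms. The functor $F$ is exact and sends projective $\ov A$-modules to acyclic complexes. Hence it induces an exact functor $\uF$ of stable categories.

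By \eqref{eq:ext}, $H^\epsilon(\uF Y)_i=\Hom_\cC(X_i,Y[\epsilon])$. Thus $\uF X_i\cong\Pi_i$, and the map $\Hom^*(Y',Y)\to\Hom^*(\uF Y',\uF Y)$ is bijective for $Y'=X_i$ and all $Y$. It is therefore bijective for all $Y'\in\langle X_i\rangle$. Every representation is the cone of a map between projectives, so we get the stated equivalence.

Given any $Y$, we can now find $Y'\in\langle X_i\rangle$ and a morphism $Y'\to Y$ that $\uF$ makes invertible. Its cone is zero if the family is complete.
\end{proof}

\section{Dynkin configurations}\label{sec:dynkin}

\subsection{First properties}
For a factorization $X$, let $[X]$ be the class of $\udim\Cok X$ in $\ZZ^\Gamma/\ZZ\mathbf 1$. Projective $\ov A$-modules have constant dimension vector, so $[X]$ is additive on triangles of $\cC$. We first identify \eqref{eq:form} with the Euler form.

\begin{lem}\label{lem:euler}
We have $\dim\Hom_\cC(X,Y)-\dim\Hom_\cC(X,Y[1])=\langle[X],[Y]\rangle$.
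\end{lem}
\begin{proof}
For $z,u\in\tG$ put $\ell(z,u)=\max\{j:\pi^{-j}L_z\subset L_u\}$, so that $(P_z)_u=\pi^{-\ell(z,u)}R$. We claim that
\begin{equation}\label{eq:mobius}
\sum_{w^-\le u\le w}\mu(u,w)\,\ell(z,u)=
\begin{cases}1&\text{if }[z]=[w],\\0&\text{otherwise.}\end{cases}
\end{equation}
Adding a constant to $\ell(z,\cdot)$ does not change the sum, so we may rescale $z$ to have $\ell(z,w)=0$. On the interval $[w^-,w]$, the function $\ell(z,u)+1$ is then the indicator function of $u\ge z$. By convexity its support is an interval $[z',w]$. The sum is thus $1$ if $z'=w$ and $0$ otherwise. If $z<w$, some element covered by $w$ lies above $z$. It also lies above $w^-$ by (P1), so $z'<w$. This proves the claim.

Write $X^0=\bigoplus_iP_{z_i}$ and $X^1=\bigoplus_iP_{z_i'}$, and let $D$ be the square matrix over $K$ of the map $X^1\to X^0$. Then
\[
\dim(\Cok X)_u=\operatorname{val}(\det D)+\sum_i\ell(z_i,u)-\sum_i\ell(z_i',u).
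\]
With $N=\Cok Y$, formula \eqref{eq:mobius} gives $\langle[X],[Y]\rangle=\sum_i\dim N_{z_i}-\sum_i\dim N_{z_i'}$. This is the Euler characteristic of $\Hom_A(X,N)$.
\end{proof}

Let $n\ge2$, and suppose that $b\in\tG$ has a unique cover $c$. Every lattice strictly above $b$ lies above $c$, so $\Gamma\setminus\{[b]\}$ is convex. Also $c<b^+$, since otherwise all lattices above $b$ would be homothetic to it. We call $b$ \textit{removable} if in addition it covers a unique element $a$. In that case $c\le a^+$, because $a^+$ is the only element covered by $b^+$.

\begin{lem}\label{lem:remove}
Let $b$ be removable, with $a<b<c$ as above. Let $A'$ and $\cC'$ be attached to $\Gamma'=\Gamma\setminus\{[b]\}$.
\begin{enumerate}
\item If all $A'$-lattices have projective dimension at most one, so do all $A$-lattices.
\item If $\cC'$ has a complete $Q'$-family with $Q'$ Dynkin, then $\cC$ has a complete $Q$-family, where $Q$ is obtained from $Q'$ by adding one leaf or one isolated vertex.
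\end{enumerate}
\end{lem}
\begin{proof}
For $[u]\ne[b]$, formula \eqref{eq:hom} gives
\begin{equation}\label{eq:remove}
(P_b)_u=(P_c)_u,\qquad (P_u)_a=(P_u)_b .
\end{equation}
The first equality shows that $S=P_b/P_c$ is the simple module at $[b]$. It has projective dimension one.

(1) Write $A'=eAe$ for an idempotent $e$. By the second equality, the functor $Ae\otimes_{A'}-$ extends a module $N$ by setting $N_b=N_a$. It is therefore exact, and it preserves projectives. For an $A$-lattice $\Lambda$, the map $Ae\otimes_{A'}e\Lambda\to\Lambda$ is injective, and its cokernel is an iterated extension of copies of $S$. Both its source and its cokernel have projective dimension at most one, hence so does $\Lambda$.

(2) Put $Z=X_{bc}$, so that $\Cok Z=S$. We have $\Hom^*(Z,Z)=\kappa$ by \eqref{eq:edges}. Let $Y\in\cC'$. Then $\Hom_A(Y,S)=0$, so $\Hom^*(Y,Z)=0$. The inclusion $P_b\subset P_a$ and the identity of $P_c$ define a morphism $Z\to X_{ac}$. By \eqref{eq:remove} we have $(\Cok Y)_a=(\Cok Y)_b$, so this morphism induces an isomorphism
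\[
\Hom^*(X_{ac},Y)\cong\Hom^*(Z,Y).
\]

If $c=a^+$, then $X_{ac}=0$, and we add $Z$ to the family as an isolated vertex. Otherwise $X_{ac}$ is an indecomposable object of $\cC'\simeq\cR_{Q'}$, by \eqref{eq:edges}. After applying an autoequivalence to the family, we may assume that $X_{ac}$ is one of its members $X_i$. We add $Z$, with an arrow from $i$ to the new vertex given by $Z\to X_i$. In both cases the computations above show that we obtain a $Q$-family.

For completeness it suffices to show that $Z$ and $\cC'$ generate $\cC$. Given $Y\in\cC$, let $Y'$ be the cone of the canonical morphism
\[
Y\longrightarrow\bigoplus_{\epsilon=0,1}\Hom(Y,Z[\epsilon])^\vee\otimes Z[\epsilon].
\]
Then $\Hom^*(Y',Z)=0$. After splitting off contractible summands, we may assume that $Y'$ has no invertible matrix entry. The complex $\Hom_A(Y',S)$ is then acyclic with zero differential, so it vanishes. Thus $P_b$ does not occur in $Y'$, and $Y'\in\cC'$.
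\end{proof}

Recall that a graph is \textit{chordal} if it has no induced cycle of length at least four.

\begin{lem}\label{lem:chordal}
If the adjacency graph of $\Gamma$ is not chordal, then $\cC$ has a $Q$-family with $Q$ acyclic of type $\widetilde A$.
\end{lem}
\begin{proof}
Passing to a convex subset, we may assume that every proper convex subset of $\Gamma$ is chordal. Fix a nonzero vector of $K^d$, and let $b$ be maximal among the elements of $\tG$ not containing it. Any two lattices strictly above $b$ contain this vector, so $b$ has a unique cover $c$. Hence $\Gamma\setminus\{[b]\}$ is convex and chordal, and there is an induced cycle $C$ of length at least four through $[b]$.

If $b<u<b^+$, then $c\le u<c^+$. So every neighbor of $[b]$ is equal or adjacent to $[c]$. The two neighbors of $[b]$ on $C$ are not adjacent to each other, so neither equals $[c]$. As $[c]$ is adjacent to $[b]$, it does not lie on $C$.

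Every vertex of $C$ is adjacent to $[c]$. Otherwise, take a maximal run of non-neighbors of $[c]$ on the path $C\setminus\{[b]\}$. This run, the two vertices bounding it, and $[c]$ would form an induced cycle of length at least four in $\Gamma\setminus\{[b]\}$.

Represent the vertices of $C$ by elements of $(c,c^+)$. By (P2), inclusion orients $C$, and only consecutive vertices are comparable. So the resulting quiver $Q$ has no path of length two. By \eqref{eq:edges}, the objects $X_{cu}$ with $u\in C$ form a $Q$-family.
\end{proof}

\begin{prop}\label{prop:dichotomy}
\begin{enumerate}
\item Suppose that $\Gamma$ is Dynkin. Then its adjacency graph is chordal, and every $A$-lattice has projective dimension at most one. The form $q_\Gamma$ makes $\ZZ^\Gamma/\ZZ\mathbf 1$ the root lattice of a simply laced Dynkin diagram. For every orientation $Q$ of this diagram, $\cC$ has a complete $Q$-family.
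\item If $\Gamma$ is not Dynkin, then $\cC$ has a $Q$-family with $Q$ an acyclic extended Dynkin quiver.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that one of the following holds.
\begin{enumerate}
\item[(a)] The graph is chordal, all $A$-lattices have projective dimension at most one, and there is a complete $Q$-family with $Q$ Dynkin on $n-1$ vertices.
\item[(b)] There is a $Q$-family with $Q$ acyclic and extended Dynkin.
\end{enumerate}
For $n=1$ we have $A=R$ and $\cC=0$, so (a) holds. Let $n\ge2$. By Lemma~\ref{lem:chordal} we may assume that the graph is chordal. By Dirac's theorem \cite{Dir} it has a vertex $[b]$ whose neighbors are pairwise adjacent. By (P2) the interval $(b,b^+)$ is a chain, so $b$ is removable by (P1).

Apply induction to $\Gamma\setminus\{[b]\}$. If it satisfies (b), so does $\Gamma$. If it satisfies (a), Lemma~\ref{lem:remove} gives a complete $Q$-family with $Q$ a forest on $n-1$ vertices. Either $Q$ is Dynkin and (a) holds, or $Q$ contains an extended Dynkin subtree. The restriction of the family to that subtree gives (b).

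For any $Q$-family, Lemma~\ref{lem:euler} shows that $\langle[X_j],[X_i]\rangle$ is the number of paths from $i$ to $j$. This matrix is unitriangular, and it is the matrix of the Euler form of $Q$ in the basis $\udim\Pi_i$. So the classes $[X_i]$ are linearly independent, and $q_\Gamma$ restricts on their span to the Tits form of $Q$. In case (b), $\Gamma$ is therefore not Dynkin. In case (a) the $n-1$ classes have unimodular Gram matrix, so they form a basis of $\ZZ^\Gamma/\ZZ\mathbf 1$, and $\Gamma$ is Dynkin. Families for the other orientations come from the equivalences recalled in \S\ref{subsec:root}.
\end{proof}

\subsection{Decomposition}
For the rest of this section, $\Gamma$ is Dynkin.

\begin{thm}\label{thm:decomposition}
The category $\cG$ consists of the submodules of projective $\ov A$-modules. Its indecomposable objects are $\ov P_1,\dots,\ov P_n$ and, for each $\alpha\in\Sigma_\Gamma$, exactly one module $N_\alpha$ with $\udim N_\alpha\equiv\alpha$ modulo $\mathbf 1$. They have no self-extensions. If $\Gamma$ lies in an apartment, the objects of $\cG$ are precisely the modules that embed in $M_\Gamma^{m}$ for some $m$.
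\end{thm}
\begin{proof}
We know that $\Cok X$ embeds in $\ov X^1$. Conversely, let $E\subset\ov P$ with $P$ projective. By Proposition~\ref{prop:dichotomy}, all $A$-modules have projective dimension at most two. Since $\ov P$ has projective dimension at most one, we get $\Ext^2_A(E,-)\cong\Ext^3_A(\ov P/E,-)=0$. Hence $E\in\cG$.

The non-projective indecomposable objects of $\cG$ correspond to the indecomposable objects of $\cC\simeq\cR_Q$. So their description follows from \S\ref{subsec:root} and the identification $[X_i]\leftrightarrow\udim\Pi_i$ of the two lattices. The last assertion follows from Lemma~\ref{lem:ambient}\,(1) and (2).
\end{proof}

\begin{prop}\label{prop:dense}
Every $E\in\cG$ with constant dimension vector is a degeneration of a projective module.
\end{prop}
\begin{proof}
Suppose that $E=\Cok X$ is not projective. Since $[X]=0$, Lemma~\ref{lem:euler} gives
\[
\dim\Ext^1_{\ov A}(E,E)=\dim\Hom_\cC(X,X)>0 .
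\]
The indecomposable summands of $E$ have no self-extensions. So there are a decomposition $E=E'\oplus E''$ and a non-split exact sequence $0\to E'\to E_1\to E''\to0$. The module $E_1$ lies in $\cG$, and it degenerates to $E$ by scaling the extension class. It is not isomorphic to $E$, because $\dim\Hom(E'',E_1)<\dim\Hom(E'',E)$. Its orbit therefore has larger dimension. Repeating this step, we reach a projective module.
\end{proof}

\subsection{The stratification of the special fiber}
Write $h(M,N)=\dim\Hom_{\ov A}(M,N)$. For algebras of finite representation type, part (2) of the next lemma is a theorem of Zwara \cite{Zwa}. Here only the subcategory $\cG$ is known to be of finite type, so we include a proof. Part (1) follows the method of \cite{Bon}.

\begin{lem}\label{lem:hom order}
Let $M,N\in\cG$ have the same dimension vector, and suppose that $h(G,M)\le h(G,N)$ for all $G\in\cG$.
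\begin{enumerate}
\item If $h(N,M)=h(N,N)$, then $M\cong N$.
\item In any case, $M$ degenerates to $N$.
\end{enumerate}
\end{lem}
\begin{proof}
The inequality holds for every $\ov A$-module $G$. Indeed, $G$ may be replaced by its image under a universal map to a sum of copies of $M\oplus N$, and this image lies in $\cG$ by Theorem~\ref{thm:decomposition}.

(1) A basis of $\Hom(M,N)$ gives an exact sequence $M\to N^s\to C\to0$. The image of $\Hom(N^s,M)\to\End(M)$ has dimension
\[
s\,h(N,M)-h(C,M)\ge s\,h(N,N)-h(C,N)=h(M,N)\ge h(M,M).
\]
So $M$ is a summand of $N^s$. If $M\ne0$, we can cancel a common indecomposable summand of $M$ and $N$. The hypotheses persist, because $h(G,M)=h(G,N)$ for every summand $G$ of $N$. We conclude by induction.

(2) Let $G_0$ be the sum of the indecomposable objects of $\cG$, each taken once. Choose an $\End(G_0)$-submodule $I\subset\Hom(G_0,N)$ that is minimal subject to the condition $\dim I(G)\ge h(G,M)$ for all indecomposable $G\in\cG$. Here $I(G)\subset\Hom(G,N)$ is the component at $G$. Take a projective cover $\Hom(G_0,Y)\to I$ with $Y\in\cG$. It is induced by a map $Y\to N$, whose kernel $Z$ lies in $\cG$.

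For projective $G$ we have $h(G,M)=h(G,N)$, so $I(G)=\Hom(G,N)$. Hence $Y\to N$ is surjective. Since $\dim I(G)=h(G,Y)-h(G,Z)$, we have
\[
h(G,Z\oplus M)\le h(G,Y)\qquad\text{for all }G\in\cG .
\]
If $G$ is an indecomposable summand of $Y$, the one-dimensional simple module at $G$ is a quotient of $I$. The minimality of $I$ then forces equality at $G$. By (1), $Y\cong Z\oplus M$.

Thus $N$ is the cokernel of an injection $(f,g)\colon Z\to Z\oplus M$. As in \cite{Rie}, the cokernels of $(f+t\cdot\mathrm{id},g)$ form a flat family near $t=0$. They are isomorphic to $M$ whenever $f+t\cdot\mathrm{id}$ is invertible.
\end{proof}

\begin{defn}
For each root $\alpha$, fix a factorization $X_\alpha$ with cokernel $N_\alpha$. The \textit{extended rank vector} of $E$ is $\Psi(E)=(\Psi_\alpha(E))_{\alpha\in\Sigma_\Gamma}$, where
\[
\Psi_\alpha(E)=\operatorname{rank}\big(\Hom_A(X^0_\alpha,E)\to\Hom_A(X^1_\alpha,E)\big).
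\]
This is the rank of a block matrix whose blocks are scalar multiples of the structure maps $E_u\to E_v$. We write $\cS_E\subset LG_r(\Gamma)_0$ for the set of points isomorphic to $E$.
\end{defn}

\begin{thm}\label{thm:stratification}
Let $\Gamma$ be Dynkin and contained in an apartment, and let $E,E'\in LG_r(\Gamma)(\kappa)$.
\begin{enumerate}
\item $E\cong E'$ if and only if $\Psi(E)=\Psi(E')$. In particular there are finitely many strata.
\item $\cS_E$ lies in the closure of $\cS_{E'}$ if and only if $\Psi(E)\le\Psi(E')$.
\item The irreducible components of $LG_r(\Gamma)_0$ are the closures of the strata $\cS_E$ with $E$ projective.
\end{enumerate}
\end{thm}
\begin{proof}
The number $\Psi_\alpha(E)+h(N_\alpha,E)$ depends only on $r$ and $\alpha$, and $h(\ov P_u,E)=r$. So $\Psi(E)\le\Psi(E')$ means that $h(G,E')\le h(G,E)$ for all $G\in\cG$. Part (1) follows from Lemma~\ref{lem:hom order}\,(1).

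By \eqref{eq:vanish} and Lemma~\ref{lem:smooth}\,(1), the morphism $LG_r(\Gamma)_0\to\cM(A)_\kappa$ is smooth, hence open. Taking preimages therefore commutes with taking closures. So $\cS_E$ lies in the closure of $\cS_{E'}$ exactly when $E'$ degenerates to $E$. Part (2) follows from Lemma~\ref{lem:hom order}\,(2) and the semicontinuity of rank.

Each stratum is irreducible, being the image of the open set of injections in $\Hom(E,\ov L)$. The projective strata are open, since a module without self-extensions has an open orbit. Their union is dense by Proposition~\ref{prop:dense}. This proves (3).
\end{proof}

\subsection{Global geometry}
We now replace the apartment hypothesis by rigidity.

\begin{lem}\label{lem:syzygy}
Let $\Gamma$ be Dynkin and rigid. For every $E\in LG_r(\Gamma)(\kappa)$ there is a module $E'\in\cG$ with constant dimension vector such that $(LG_r(\Gamma),E)\sim(\cM(A),E')$.
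\end{lem}
\begin{proof}
Put $N=\ov L/E$. Since $L$ has projective dimension at most one, $\Ext^1_{\ov A}(\ov L,N)=\Ext^1_A(L,N)$ is a quotient of $\Ext^1_A(L,L)=0$. Choose a surjection $\ov P\to N$ with $P$ projective. Its kernel $E'$ lies in $\cG$ by Theorem~\ref{thm:decomposition}, and has constant dimension, say $k$. Lemma~\ref{lem:smooth}\,(1), (2) and \eqref{eq:vanish} give
\[
(LG_r(\Gamma),E)\sim(\cM(A),N)\sim(\Gr_k(P),E')\sim(\cM(A),E').\qedhere
\]
\end{proof}

\begin{thm}\label{thm:irreducible}
Let $\Gamma$ be Dynkin and rigid. Then $LG_r(\Gamma)$ is irreducible, and it is smooth over $R$ along a dense open subset of its special fiber.
\end{thm}
\begin{proof}
The pairs $(\cM(A),E')$ of Lemma~\ref{lem:syzygy} have property (S), by Proposition~\ref{prop:dense} and Lemma~\ref{lem:smooth}\,(3). Hence every closed point of $LG_r(\Gamma)_0$ has property (S). A point at which $LG_r(\Gamma)$ is smooth over $R$ lies in the closure of the generic fiber. So the generic fiber, which is irreducible, is dense.
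\end{proof}

Next we determine the singularities. For a projective representation $\Pi$ of $Q$ over $R$, consider the affine $R$-scheme
\[
\cN_Q(\Pi)=\{(U,V)\in\End_Q(\Pi)^2: UV=VU=\pi\},
\]
and let $\cN_Q$ be the disjoint union of these schemes. The natural morphism $\cN_Q\to\cM(B_Q)$ is smooth, because a flat deformation of a projective representation is trivial. On $\kappa$-points, its image consists of the complexes of projectives with $\udim W^0=\udim W^1$.

\begin{prop}\label{prop:local}
Let $\Gamma$ be Dynkin and rigid, and let $Q$ be any orientation of the Dynkin diagram of $\Sigma_\Gamma$. Every $\kappa$-point of $LG_r(\Gamma)$ is equivalent under $\sim$ to a $\kappa$-point of $\cN_Q$. Conversely, every $\kappa$-point of $\cN_Q$ is equivalent to a $\kappa$-point of some $LG_k(\Gamma^m)$.
\end{prop}
\begin{proof}
Take a complete $Q$-family and the functor $F$ of Lemma~\ref{lem:family}. Let $E=\Cok Y\in\cG$. For $i\ge1$, the map induced by $F$ on $\Ext^i(E,E)$ is the bijection $\Hom_\cC(Y,Y[i])\to\Hom_{\cR_Q}(\uF Y,\uF Y[i])$. So Lemma~\ref{lem:smooth}\,(4) gives
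\[
(\cM(A),E)\sim(\cM(B_Q),FE).
\]
By Lemma~\ref{lem:euler}, $\dim(FE)^0_i-\dim(FE)^1_i=\langle[X_i],[Y]\rangle$. The form is nondegenerate and the $[X_i]$ form a basis. Hence the two terms of $FE$ have the same dimension vector if and only if $E$ has constant dimension. With Lemma~\ref{lem:syzygy}, this proves the first assertion.

Conversely, let $W\in\cN_Q(\kappa)$. Choose a nonzero $E\in\cG$ with $FE\cong W$ in $\cR_Q$. Then $E$ has constant dimension, say $k$. The modules $FE$ and $W$ become isomorphic after adding acyclic complexes of projectives. These lift to projective $B_Q$-modules, and adding them does not change $\Ext^1$ or $\Ext^2$. By Lemma~\ref{lem:smooth}\,(4), $(\cN_Q,W)\sim(\cM(A),E)$. By Lemma~\ref{lem:ambient}\,(2), $E$ is a proper submodule of some $\ov L^m$. Finally $(\cM(A),E)\sim(LG_k(\Gamma^m),E)$, by \eqref{eq:vanish} and Lemma~\ref{lem:smooth}\,(1).
\end{proof}

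We use one result on local models: \textit{if $\Delta$ is a simplex, then $LG_k(\Delta)_0$ is reduced and Cohen--Macaulay.} This is due to G\"ortz \cite{Gor} and He \cite[Theorem 1.2]{He}; see \cite[Theorem 1.1\,(3)]{HZ2} for the statement in the present setting.

\begin{thm}\label{thm:flat}
Let $\Gamma$ be Dynkin and rigid, and suppose that all components of $\Sigma_\Gamma$ have type $A$. Then $LG_r(\Gamma)$ is flat over $R$, integral, normal and Cohen--Macaulay. Its special fiber is reduced and Cohen--Macaulay.
\end{thm}
\begin{proof}
For a simplex $\Delta$ with $l+1$ vertices, the poset $\widetilde\Delta$ is a chain. Hence $q_\Delta=\frac12\sum_{i\in\ZZ/(l+1)}(x_i-x_{i+1})^2$, and $\Delta$ has type $A_l$. It lies in an apartment, and its multiples are simplices. By the second half of Proposition~\ref{prop:local}, the special fiber of $\cN_Q$ is reduced and Cohen--Macaulay when $Q$ has type $A_l$. Since $\cN_{Q'\sqcup Q''}=\cN_{Q'}\times_R\cN_{Q''}$ and $\kappa$ is algebraically closed, the same holds for disjoint unions of such quivers. By the first half of the proposition, $LG_r(\Gamma)_0$ is reduced and Cohen--Macaulay.

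Let $J\subset\mathcal O=\mathcal O_{LG_r(\Gamma)}$ be the ideal of $\pi$-power torsion. As $\mathcal O/J$ is flat, $J/\pi J$ embeds in $\mathcal O/\pi\mathcal O$. By Theorem~\ref{thm:irreducible} it vanishes on a dense open subset of the special fiber, which is reduced. So $J=\pi J$, and hence $J=0$.

Thus $LG_r(\Gamma)$ is flat. It is integral because its generic fiber is, and Cohen--Macaulay because both fibers are. It is regular in codimension one by Theorem~\ref{thm:irreducible}, so it is normal by Serre's criterion.
\end{proof}

\section{The converse}\label{sec:converse}

\begin{prop}\label{prop:nonrigid}
If $\Gamma$ is not rigid, then $LG_d(\Gamma^2)$ is reducible.
\end{prop}
\begin{proof}
The graphs of the endomorphisms of $\ov L$ form a subvariety of $LG_d(\Gamma^2)_0$. Its dimension exceeds $d^2$ by Lemma~\ref{lem:ambient}\,(3). The closure of the generic fiber is flat and projective of relative dimension $d^2$, so it cannot contain this subvariety.
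\end{proof}

\begin{prop}\label{prop:nondynkin}
If $\Gamma$ is not Dynkin, there are $m$ and $r$ such that $LG_r(\Gamma^m)_0$ contains infinitely many pairwise non-isomorphic representations outside the closure of the generic fiber.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:dichotomy} there is a $Q$-family with $Q$ acyclic and extended Dynkin. Let $F$ be the associated functor. The homogeneous simple regular representations of $Q$ form an infinite family $(H_\lambda)$ with a common dimension vector, and $\Hom(H_\lambda,H_\nu)=0$ for $\lambda\ne\nu$; see \cite{DR}.

Fix $\lambda\ne\nu$. The terms of the standard projective resolution of a representation depend only on its dimension vector. Lifting the resolutions of $H_\lambda$ and $H_\nu$ through Lemma~\ref{lem:family} and taking cones, we obtain a factorization $Y$ with
\[
\uF Y\cong H_\lambda\oplus H_\nu[1],\qquad [Y]=0,
\]
whose terms do not depend on $\lambda$ and $\nu$. The module $E=\Cok Y$ is nonzero of constant dimension $r$. It embeds in $\ov Y^1$, and hence in a fixed $\ov L^m$, where we may assume $r<md$. Different pairs $(\lambda,\nu)$ give non-isomorphic modules, and infinitely many of them share the same $r$.

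Suppose that $E$ lies in the closure of the generic fiber. Then there are a discrete valuation ring $R'$ dominating $R$, with residue field $\kappa'$, and a point $\mathcal E\in LG_r(\Gamma^m)(R')$ with reduction $E\otimes\kappa'$. Put $W=F(\mathcal E)$. For each vertex $i$ of $Q$, Gaussian elimination gives a decomposition $W_i=W_i'\oplus W_i''$ of factorizations of $\pi$ over $R'$, where $W_i''$ is contractible and the differential of $W_i'$ vanishes over $\kappa'$.

For an arrow $i\to j$, define $W_i'\to W_j'$ by composing the map of $W$ with the inclusion and the projection. These maps commute with the differentials. We obtain representations $W'^0$ and $W'^1$ of $Q$ on free $R'$-modules. Their reductions are the cohomology representations of $W\otimes\kappa'$, namely $H_\lambda\otimes\kappa'$ and $H_\nu\otimes\kappa'$.

The differential $W'^0\to W'^1$ is nonzero, because its composite with the other differential is $\pi\ne0$. Divide it by the largest possible power of a uniformizer of $R'$, and reduce. The result is a nonzero morphism $H_\lambda\otimes\kappa'\to H_\nu\otimes\kappa'$, a contradiction.
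\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
If $\Gamma$ is Dynkin and rigid, so is every $\Gamma^m$. Hence (2) implies (1), by Theorem~\ref{thm:irreducible}. Propositions~\ref{prop:nonrigid} and~\ref{prop:nondynkin} give the converse. In an apartment, rigidity holds by Lemma~\ref{lem:ambient}. Then (2) implies (3) by Theorem~\ref{thm:stratification}, and (3) implies (2) by Proposition~\ref{prop:nondynkin}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
Let $\Gamma$ be locally weakly independent. By \cite[\S4]{HZ2}, it lies in an apartment and its maximal simplices $\Delta$ are joined at vertices in the pattern of a tree. For $u<v<u^+$ the interval $[u,v]$ is therefore a chain. If $[u]$ lies in $k$ maximal simplices, then $(u,u^+)$ is a disjoint union of $k$ chains, and $\mu(u,u^+)=k-1$ (for $n\ge2$). It follows that
\[
q_\Gamma=\sum_\Delta q_\Delta,\qquad \Sigma_\Gamma=\bigsqcup_\Delta A_{|\Delta|-1}.
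\]
There are as many roots as ordered pairs of adjacent classes. So the $N_\alpha$ are exactly the cyclic modules $P_u/P_v$ with $u<v<u^+$, and we may take $\Psi$ to consist of the ranks of the maps $E_u\to E_v$. Theorem~\ref{thm:intro1} thus recovers the decomposition, the rank description of the strata and the global geometry in \cite[Theorem 1.1]{HZ2}.
\end{ex}

The next lemma produces further configurations and computes their forms.

\begin{lem}\label{lem:insert}
Let $\Gamma'$ be a configuration in an apartment, and let $a<c\le a^+$ in $\tG'$. There is a configuration $\Gamma$ in an apartment of $K^{d+1}$ whose poset is obtained from $\tG'$ by inserting a removable element $b$ between $a$ and $c$, together with its rescalings. Moreover
\[
q_\Gamma=q_{\Gamma'}+\tfrac12\big((x_a-x_b)^2+(x_b-x_c)^2-(x_a-x_c)^2\big).
\]
\end{lem}
\begin{proof}
With $\ell$ as in Lemma~\ref{lem:euler}, put $\widehat L_u=L_u\oplus\pi^{-\ell(c,u)}R$ and $\widehat L_b=L_a\oplus R$. The map $u\mapsto\widehat L_u$ preserves inclusions, intersections and rescalings. We have $\widehat L_u\subset\widehat L_b$ exactly when $u\le a$, and $\widehat L_b\subset\widehat L_u$ exactly when $c\le u$. If $c\not\le u$, then $\widehat L_b\cap\widehat L_u=\widehat L_a\cap\widehat L_u$. This proves the first assertion.

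By Hall's formula, $\mu(u,v)$ is the signed count of chains from $u$ to $v$. The chains avoiding the class $[b]$ contribute $q_{\Gamma'}$. The chains through $b$ cancel in pairs by inserting or deleting $a$ or $c$, except for $(b)$, $(a,b)$, $(b,c)$ and $(a,b,c)$. These contribute $(x_b-x_a)(x_b-x_c)$, which is the stated term.
\end{proof}

\begin{ex}
Start with a triangle. For a boundary edge given by a covering relation $u<v$, insert an element between $v$ and $u^+$. This attaches a new triangle along that edge. In this way every triangulation of an $n$-gon by diagonals arises from a configuration $\Gamma$. By Lemma~\ref{lem:insert},
\[
q_\Gamma=\tfrac12\sum_{\text{sides }uv}(x_u-x_v)^2 ,
\]
so $\Gamma$ has type $A_{n-1}$ and Theorem~\ref{thm:flat} applies. For $n\ge4$ it is not locally weakly independent, since two maximal simplices share an edge. Inserting an element between $u$ and $v$ instead also preserves this shape of $q_\Gamma$, and produces simplices of higher dimension.
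\end{ex}

\begin{ex}
Start with two classes $a<c<a^+$, and let $p_1,p_2\ge2$ and $p_3\ge1$. Insert two mutually incomparable chains with $p_1-1$ and $p_2-1$ elements between $a$ and $c$, and a chain with $p_3-1$ elements between $c$ and $a^+$. The result is a union of two simplices with a common face. By Lemma~\ref{lem:insert},
\[
q_\Gamma=\tfrac12\sum_{v\text{ covers }u}(x_u-x_v)^2-\tfrac12(x_a-x_c)^2 .
\]
On setting $x_c=0$, this becomes the Tits form of a star whose three arms have $p_i-1$ vertices. So all the schemes $LG_r(\Gamma^m)$ are irreducible if and only if
\[
\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>1 .
\]
The types $D_l$, $E_6$, $E_7$ and $E_8$ all occur.
\end{ex}

\begin{ex}
Let $d=2$, and let $\Gamma$ consist of a vertex of the Bruhat--Tits tree and $k\ge3$ of its neighbors. It lies in no apartment. Its form is $\sum_i(x_0-x_i)^2$, of type $A_1^k$. An endomorphism of $M_\Gamma$ preserves $k$ lines at the central vertex, so it is a scalar there, and it has one free parameter at each other vertex. Thus $\dim\End(M_\Gamma)=k+1$. Theorem~\ref{thm:flat} applies for $k=3$, while $LG_2(\Gamma^2)$ is reducible for $k\ge4$.
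\end{ex}

\begin{ex}
The multiples cannot be omitted from Theorem~\ref{thm:intro2}. Let $d=3$, and let $\Gamma$ consist of a vertex and its six neighbors in an apartment. The adjacency graph is not chordal, so $\Gamma$ is not Dynkin. But the dual configuration is also convex, so both $LG_1(\Gamma)$ and $LG_2(\Gamma)$ are irreducible by Faltings' theorem \cite[\S5]{Fal}.
\end{ex}

\end{document}
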